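# Lagrangian torus invariants by counting cylinders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gerig associated to a Lagrangian torus in a minimal symplectic 4-manifold a class in the embedded contact homology (ECH) of $T^3$, and expressed it through the Gromov invariants of Luttinger surgeries. His proof converts the curve counts into Seiberg–Witten counts. We give a direct proof by stretching the neck. An index identity shows that only cylinders enter the neighbourhood of the torus, a one-dimensional moduli space counts them, and a $2\times2$ determinant cancels the multiple covers. The Seiberg–Witten half of the theorem follows from one involution.

## 1. The theorem

Let $X$ be a closed connected oriented 4-manifold. Let $L\subset X$ be a torus with tubular neighbourhood $N\cong T\times D^2$, where $T=\mathbb R^2/\mathbb Z^2$. Put $X_0=X\setminus\operatorname{int}N$, $Y=\partial N$ and $\mathbb F=\mathbb Z/2$.

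Let $x,y,m$ be the standard basis of $H_1(Y)$, with $m$ the meridian and $m\cdot[T]=1$. For primitive $\mu\in H_1(Y)$, let $X(\mu)$ be the result of regluing $N$ so that $\mu$ bounds a disc. Write $X_{p,r,s}=X(pm+rx+sy)$.

The lowest nonzero group $V_0$ of the monopole Floer homology $\check{HM}(-Y)$ is naturally $H_2(Y)$. Through Taubes' isomorphism, $ECH_0(Y,\xi_0,0)$ is then $H_2(Y;\mathbb F)$, where $\xi_0$ is the standard contact structure. We use these identifications, as Gerig does, and give a class $w$ the coordinates $(x\cdot w,\ y\cdot w,\ m\cdot w)$.

**Theorem.**

**(a)** *Suppose $b^+(X_0)\ge1$, and let $\mathfrak s$ be a spin-c structure on $X_0$ that is torsion on $Y$. For every primitive $\mu$, the relative invariant $SW_L(\mathfrak s)\in V_0$ satisfies*
$$\mu\cdot SW_L(\mathfrak s)=SW_{X(\mu)}(\mathfrak s).$$
*The right side is summed over all extensions of $\mathfrak s$, in corresponding chambers if $b^+=1$.*

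**(b)** *Suppose $(X,\omega)$ is symplectic and minimal, $L$ is Lagrangian, and $N$ is a Weinstein neighbourhood with its canonical framing. Let $A\in H_2(X_0,Y)$ satisfy $\partial A=0$. After a small deformation of $N$, and for generic $J$, the weighted count (5) of holomorphic currents in class $A$ is finite and is an ECH cycle of degree $0$. For every Luttinger surgery $\mu=m+rx+sy$, its class $Gr_L(A)$ satisfies*
$$\mu\cdot Gr_L(A)=Gr_{X(\mu)}(A)\in\mathbb F .$$
*The right side is Taubes' Gromov invariant, summed over all lifts of $A$. In particular, $Gr_L(A)$ is independent of the choices.*

Letting $\mu$ run through a basis gives
$$SW_L=\big(SW_{X_{0,1,0}},\ SW_{X_{0,0,1}},\ SW_X\big),$$
$$Gr_L=\big(Gr_{X_{1,1,0}}-Gr_X,\ Gr_{X_{1,0,1}}-Gr_X,\ Gr_X\big).$$
Linearity in $\mu$ gives
$$SW_{X_{p,r,s}}=p\,SW_X+r\,SW_{X_{0,1,0}}+s\,SW_{X_{0,0,1}}$$
and its analogue for $Gr$. These are Main Results 1 and 2, Theorem 7.1 and Corollary 7.2 of [G1], up to the sign convention for the basis.

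**The hypothesis in (a).** Gerig writes $b^+(X)>0$, but $b^+(X_0)\ge1$ is needed to define $SW_L$. The two conditions differ only when $b^+(X)=1$ and $[L]$ has infinite order, which never happens for Lagrangian $L$. In that case the closed invariants can be undefined too. For $T^2\times\mathrm{pt}\subset T^2\times S^2$ one gets $X_{0,1,0}=S^1\times S^3$, and for a fibre of $E(1)$ the sum over extensions can be infinite.

**Previous proofs.** The product formula for $SW$ is due to Morgan, Mrowka and Szabó [MMS]. Mark [M, Theorem 2.2] proved its Heegaard Floer analogue by a short formal argument. The only proof of (b) I know is Gerig's, which has four steps:

1. Construct the cycle by the methods of [G2].
2. Identify it with a monopole count by the analysis of [G3], which extends Taubes' correspondence to cobordisms containing multiply covered tori and planes.
3. Compute the map induced by $N$ from its reducible monopoles.
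4. Return to curves using Taubes' $SW=Gr$ and Hutchings' unpublished composition law for ECH cobordism maps.

**What is new.** The proof below uses none of these steps, and never compares curves with monopoles on $X$, $X_0$ or $N$. Its analytic inputs are transversality, compactness, unobstructed gluing and the ECH index inequality. The isomorphism $ECH\cong HM$ appears only in Lemma 5, because the coordinates in the statement are defined through it.

The use of the meridian's action and the normalisation by a K3 surface come from Mark. Lemma 2 is in the spirit of [H3, §4]. The cancellation in §6 carries out, in this setting, the usual explanation of why hyperbolic orbits have multiplicity one in ECH [H2, §2].

## 2. Proof of (a)

We use two facts from [KM].

**(F1)** The group $\check{HM}(-Y)=\bigoplus_{j\ge0}V_j$ has $V_j\cong\mathbb Z^3$ for each $j$. Degree $0$ is the class of the translation-invariant plane fields. The isomorphism $V_0\cong H_2(Y)$ commutes with orientation-preserving diffeomorphisms [KM, Proposition 3.10.1].

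**(F2)** The filling $N$ defines a homomorphism $\Phi:\check{HM}(-Y)\to\mathbb Z$, and
$$SW_{X_0\cup_fN}(\mathfrak s)=\Phi\big(f_*SW_L(\mathfrak s)\big)$$
[KM, §§3.4–3.6, §27]. Here $SW_L$ includes the power of $U$ that cuts the closed moduli spaces down to dimension zero. Homology orientations are composed from those of $X_0$ and $N$. If $b^+(X_0)=1$, one orientation of a positive line in $H_2(X_0;\mathbb R)$ determines all the chambers.

View $N$ as an elliptic curve times a disc. The complex tangencies of its boundary are translation-invariant, so $\Phi$, and hence $SW_L(\mathfrak s)$, lives in degree $0$.

The involution $(q,z)\mapsto(-q,z)$ of $T\times D^2$ preserves the orientation, the torsion spin-c structure and the homology orientation. It therefore preserves $\Phi$. It negates the tori $x\times m$ and $y\times m$, so $\Phi$ vanishes on them. Thus $\Phi(w)=k\,(m\cdot w)$ for a universal integer $k$.

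Apply (F2) to an unknotted torus in a ball in the K3 surface, with the spin-c structure given by the spin structure. The extension over $N$ is unique because $[L]=0$, and its invariant is $\pm1$. So $k=\pm1$, and we fix the homology orientation of $N$ so that $k=1$.

If $f_*\mu=m$, then $\Phi(f_*w)=m\cdot f_*w=\mu\cdot w$. This proves (a). ∎

## 3. Set-up for (b)

### Classes

Since $\partial A=0$, the class $A$ comes from some $\hat A\in H_2(X_0)$, unique modulo $H_2(Y)$. Classes from $Y$ pair trivially with $H_2(X_0)$, $\omega$ and $c_1$. Hence $\omega(\hat A)$, $c_1(\hat A)$ and
$$2d:=\hat A^2+c_1(\hat A)$$
depend only on $A$. As $H_2(Y)\to H_2(N)$ is onto, the lifts of $A$ to any $X(\mu)$ are exactly the images of the possible $\hat A$.

If $d<0$, both sides of (b) vanish by definition. Otherwise fix $d$ points in the interior of $X_0$.

### The contact form

Rescale $\omega$ so that the Weinstein chart contains $\{|p|\le2\}\subset T^*T$. On $\{|p|=1\}$ the form $p\,dq$ is $\lambda_0=\cos\theta\,dq_1+\sin\theta\,dq_2$. Trivialise $\xi_0=\ker\lambda_0$ by $\partial_\theta$.

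Each primitive $v\in\mathbb Z^2$ gives a circle of Reeb orbits of class $v$. Fix a generic $R>\omega(\hat A)+1$. Move $Y$ slightly in the radial direction, so that its contact form is the standard nondegenerate Morse–Bott perturbation $\lambda$ of $\lambda_0$ ([B], [HS, §11]). It has two properties.

**(P1)** The simple orbits of action less than $R$ are an elliptic orbit $e_v$ and a positive hyperbolic orbit $h_v$ for each primitive $v$ with $|v|<R$. Both have class $v$ and action close to $|v|$. Their iterates of action less than $R$ have $CZ(e_v^k)=1$ and $CZ(h_v^k)=0$.

**(P2)** For any generic admissible $J_Y$ on $\mathbb R\times Y$, the cylinders from $e_v$ to $h_v$, modulo translation, add up to a mod 2 cycle of class $[T]$.

In the Morse–Bott model there are two such cylinders. They correspond to the two gradient lines on the circle of orbits, and together they sweep out the torus. Property (P2) persists when $J_Y$ is deformed, because there is no orbit along which such a cylinder could break. For the same reason it survives Gerig's further "flat" perturbation, which we do not need.

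### Luttinger surgery

Put $\nu(\theta)=(-\sin\theta,\cos\theta)$. For $\gamma\in\mathbb Z^2$ define
$$g_\gamma(q,p)=\Big(q+\frac1\pi\int_0^{\arg p}\langle\gamma,\nu\rangle\,\nu\,d\theta,\ \ p\Big)\qquad(p\ne0).$$
This map preserves $p\,dq$, since $p\perp\nu$. It sends $m$ to $\mu=m+\gamma$.

Let $N_\gamma\subset T^*T$ be the domain bounded by $g_\gamma^{-1}(Y)$. It is an exact filling of $(Y,\lambda)$, and $X_0\cup N_\gamma$ is the Luttinger surgery $X(\mu)$; compare [EP]. Write $X_{\gamma,n}$ for this manifold with a neck of length $n$ inserted along $Y$. Bars denote completions.

### Almost complex structures

Choose $J_Y$ generically, then extend it generically over each $N_\gamma$, and finally over $X_0$. By Stokes' theorem, every curve in $\overline X_0$ or $X_{\gamma,n}$ meets the part of $X_0$ outside $\{|p|\le 2\}$. So the following hold simultaneously in these countably many manifolds:

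- A simple curve through $k$ of the points is cut out transversely, and so has index at least $2k$.
- Unbranched covers of closed simple curves are regular ([T1], [W2, Theorem B]).

### Taubes' invariant

We recall the definition from [T1]; see also [H2, §2.5]. A *configuration* in $X_{\gamma,n}$ is a sum $\sum k_iC_i$ of disjoint embedded connected holomorphic curves that passes through the $d$ points and represents a lift of $A$. Only tori of square zero may have $k_i>1$. The invariant $Gr_{X(\mu)}(A)$ counts configurations with weight $\prod w(C_i,k_i)$, where $w(C,1)=\pm1$.

For a square-zero torus $C$, twist its normal Cauchy–Riemann operator by each of the four real line bundles on $C$. Each twist has a sign, given by its mod 2 spectral flow to an invertible complex-linear operator.

If the untwisted sign is $+$ and $0,1,2$ or $3$ of the other signs are $-$, then $\sum_kw(C,k)t^k$ is, respectively,
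$$\frac1{1-t},\qquad 1+t,\qquad\frac{1+t}{1+t^2},\qquad\frac{(1+t)(1-t^2)}{1+t^2}.$$
If the untwisted sign is $-$, one takes the reciprocal. We need only this consequence:
$$\text{if the product of the four signs is }-1,\text{ then }\sum_kw(C,k)t^k\equiv1+t\pmod 2.\tag{1}$$

### Indices

From now on all orbits have action less than $R$. Let $c$ and $Q$ be the relative Chern number and the relative intersection pairing in our trivialisation.

By (P1), a connected curve of genus $g$, with $h$ hyperbolic ends and $e_+$ positive elliptic ends, has Fredholm index
$$\operatorname{ind}=2g-2+h+2e_++2c.\tag{2}$$

Let $\Theta$ be a null-homologous orbit set. The classes of its orbits, with multiplicity and in cyclic order, are the edges of a convex polygon. A surface in a collar of $Y$ with positive boundary $\Theta$ has
$$c=0,\qquad Q=2\operatorname{Area}(\Theta)\tag{3}$$
by [HS, §1.3, §11]. So the ECH degree of $\Theta$ is $2\operatorname{Area}(\Theta)$ plus its total elliptic multiplicity. In particular, it is nonnegative.

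The Chern number $c$ vanishes on all curves in $\mathbb R\times Y$. Formula (3) also holds for curves in $\overline N_\gamma$, since their relative classes can be represented in the collar.

### Standard tools

**(T1) Index inequality** [H1]. Let $C$ be a simple curve with $\delta$ singularities, counted as in the adjunction formula. Let $E_\pm$ be the total elliptic multiplicities of its positive and negative ends. Then
$$\operatorname{ind}(C)+2\delta\le c(C)+Q(C)+E_+-E_-.$$
Equality forces all ends at positive hyperbolic orbits to be simply covered.

Distinct irreducible simple curves in $\overline X_0$ satisfy $Q(C,C')\ge\#(C\cap C')\ge0$. Indeed, the difference is the linking number of their negative ends, and these have winding at least $\lceil CZ/2\rceil\ge0$.

**(T2) Compactness** [BEHWZ]. Curves of bounded energy and topology subconverge to a stable holomorphic building. Their index is the sum of the indices of its nonconstant components, plus a term that is zero if there are no nodes and positive otherwise. That term is $2\,\#\text{nodes}+\sum(2g-2)$, summed over constant components; its positivity follows from stability.

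**(T3) Unobstructed gluing** (see [B], [P, §5]). Suppose a two-level building has no nodes, and its components are regular and rigid with their point constraints. Then for each long enough neck there is exactly one curve near it. That curve is regular and has the same automorphism group as the building. Likewise, a regular building of index one with simply covered ends is the limit of exactly one end of the corresponding moduli space. Mod 2 spectral flow is additive when linear operators are spliced along long nondegenerate necks [BM].

## 4. The curves in each piece

**Lemma 1.** *Consider connected nonconstant curves.*

*(i) In $\mathbb R\times Y$, a curve has index at least $1$ unless it covers a trivial cylinder. Such covers have index at least $0$, and a cover of $\mathbb R\times h_v$ has index $0$ only if it is unbranched.*

*(ii) In $\overline N_\gamma$, every curve has index at least $0$. A curve of index $0$ is an unbranched cover of an embedded cylinder with ends $h_v,h_{-v}$.*

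*Proof.* (i) A nontrivial simple curve has index at least $1$, by regularity and translation invariance. Passing to a cover cannot decrease $g$, $h$ or $e_+$ in (2). The assertions about trivial cylinders are immediate from (2).

(ii) The filling is exact and no orbit is null-homologous in it, so a curve has at least two ends. By (2) its index is nonnegative, and vanishes only for a cylinder with hyperbolic ends. The underlying simple curve is then such a cylinder too. It has $c=Q=0$ by (3), so equality holds in (T1). ∎

Call these embedded cylinders **bridges**. By Lemma 1 and (T2), a sequence of bridges cannot break. So there is a finite number $b_\gamma(v)$ of bridges with ends $h_v,h_{-v}$.

Let $\mathcal M$ be the set of holomorphic currents $\mathcal C=\sum k_aC_a$ in $\overline X_0$ that represent $A$ and pass through the $d$ points. We allow any asymptotic orbit set $\Theta(\mathcal C)$. By Stokes' theorem its action is at most $\omega(\hat A)$. Write $H_v=h_vh_{-v}$.

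**Lemma 2.** *Let $\mathcal C\in\mathcal M$. Then $\Theta(\mathcal C)=H_v^{\,k}$ for some $v$ and some $k\ge0$. The $C_a$ are embedded and disjoint, have simply covered ends, and are rigid with their point constraints. Both $\sum k_a\operatorname{ind}(C_a)$ and the ECH index of $\mathcal C$ equal $2d$. If $k_a>1$, then $C_a$ is a torus or a cylinder of index zero.*

*Proof.* Use a subscript $a$ for the invariants of $C_a$, and let $E_a$ be its total elliptic multiplicity. By (T1),
$$c_a+Q_a-\operatorname{ind}_a\ \ge\ E_a+2\delta_a.\tag{4}$$
Eliminating $c_a$ with (2) gives
$$2Q_a\ge\operatorname{ind}_a+2g_a-2+h_a+2E_a+4\delta_a .$$
So $Q_a<0$ only if $C_a$ is an embedded sphere of square $-1$. Minimality excludes this.

Cap off $\mathcal C$ in the collar. By (3), $2d=c(\mathcal C)+Q(\mathcal C)+2\operatorname{Area}(\Theta)$. Expanding,
$$\begin{aligned}0={}&\Big(\sum k_a\operatorname{ind}_a-2d\Big)+\sum k_a(c_a+Q_a-\operatorname{ind}_a)\\&+\sum k_a(k_a-1)Q_a+\sum_{a\ne b}k_ak_bQ(C_a,C_b)+2\operatorname{Area}(\Theta).\end{aligned}$$
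All five terms are nonnegative, so all vanish.

The first gives rigidity. The second, with (4) and (T1), shows that each $C_a$ is embedded and has only simply covered hyperbolic ends. The fourth gives disjointness. The fifth shows that all orbits of $\Theta$ are parallel, so $\Theta=H_v^{\,k}$, and that the ECH index $c(\mathcal C)+Q(\mathcal C)$ is $2d$.

Finally, if $k_a>1$, the first three terms give $\operatorname{ind}_a=Q_a=c_a=0$. Then $\chi(C_a)=0$ by (2). ∎

Call the index-zero cylinders of $\mathcal C$ its **links**, and the rest of $\mathcal C$ its **core**. Punctured components of the core have multiplicity one.

**Lemma 3.** *Unbranched covers of links and bridges are regular.*

*Proof.* We use the standard winding argument ([HWZ], [W1]). The normal operator of the cover has index $0$, so it suffices to prove that it is injective.

The normal bundle has relative Chern number $c-\chi=0$. So a nonzero kernel element $\zeta$ satisfies
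$$0\le\#\zeta^{-1}(0)=\sum_{\text{positive ends}}\operatorname{wind}(\zeta)-\sum_{\text{negative ends}}\operatorname{wind}(\zeta).$$
Since $CZ=0$, windings are at most $0$ at positive ends and at least $0$ at negative ends. Hence both windings vanish.

At each end the decaying eigenfunction of winding zero is unique up to scale, and is pulled back from the simple orbit. So if $\rho$ is a deck transformation, $\zeta-\rho^*\zeta$ has no leading term of winding zero, and must vanish. Thus $\zeta$ descends to the underlying cylinder, contradicting its regularity. ∎

**Lemma 4.** *The set $\mathcal M$ is finite. Moreover, any sequence of configurations in $X_{\gamma,n}$ with $n\to\infty$ subconverges to a building with no nodes and no levels in $\mathbb R\times Y$. Its top level consists of unbranched covers and defines a current in $\mathcal M$. Its bottom level consists of unbranched covers of bridges.*

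*Proof.* Take a sequence of configurations, or a sequence in $\mathcal M$. Regard each term as a map, using $k$ copies of a component of multiplicity $k$. Its total index is $2d$, its Euler characteristic is $2c_1(\hat A)-2d$, and its energy is bounded in terms of $\omega(\hat A)$. Every component meets a fixed compact part of the interior of $X_0$, so monotonicity bounds the number of components. Hence (T2) applies.

The top level of the limit defines a current in $\mathcal M$, to which Lemma 2 applies. Its ends are hyperbolic, so a degree $k$ cover of $C_a$ with $\beta$ branch points has index $k\operatorname{ind}_a+\beta$. The top level therefore has index at least $2d$.

By Lemma 1 and (T2), there are no nodes, the top level has no branch points, and all lower components have index zero. Working downwards, Lemma 1(i) shows that any level in $\mathbb R\times Y$ consists of trivial cylinders. Stability excludes such levels, and Lemma 1(ii) describes the bottom level.

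For a sequence in $\mathcal M$, the limit is regular and rigid, by Lemma 3 and the choice of $J$. So the subsequence is eventually constant, and $\mathcal M$ is finite. ∎

Let $w(\mathcal C)$ be the product of Taubes' weights of the closed components of $\mathcal C$. An orbit set is an ECH generator when its hyperbolic orbits have multiplicity one. So by Lemma 2, Gerig's chain is
$$n_\varnothing\,\varnothing+\sum_{\pm v}n_vH_v,\qquad n_\varnothing=\sum_{\Theta(\mathcal C)=\varnothing}w(\mathcal C),\qquad n_v=\sum_{\Theta(\mathcal C)=H_v}w(\mathcal C).\tag{5}$$
It is finite and has degree $0$. It is a cycle, because the differential lowers action and no generator of action less than $R$ has negative degree. Its class is $Gr_L(A)$.

## 5. Counting bridges

A class $a\in H_1(Y)$ acts on ECH by an operator $\partial_a$ of degree $-1$. This counts the same currents as the differential, weighted by their intersection number with $\mathbb R\times(\text{a generic loop representing }a)$.

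Taubes' isomorphism intertwines this action with the one on $\check{HM}(-Y)$, and takes $[\varnothing]$ to the contact invariant [T2, V, Theorem 1.1]. We need two formal consequences.

**Lemma 5.** *We have $[\varnothing]=[T]$. Also, $a\cdot\partial_az=0$ for all $a\in H_1(Y)$ and $z\in ECH_1(Y,\xi_0,0)$.*

*Proof.* The class $[\varnothing]$ is nonzero [HS]. It is fixed by the contactomorphisms $g_\gamma$. The only nonzero class in $H_2(Y;\mathbb F)$ fixed by all of them is $[T]$.

For the second claim, work in $\check{HM}$ over $\mathbb Z$. Send $z\in V_1$ to the quadratic form $a\mapsto a\cdot\partial_az$ on $H_1(Y)$. This map is $SL_3(\mathbb Z)$-equivariant. Its source has rank $3$, while the rational quadratic forms make up an irreducible representation of dimension $6$. So the map is zero. Now reduce mod 2, using that all $V_j$ are free. ∎

**Lemma 6.** *If $H_v$ has action at most $\omega(\hat A)$ and $\mu=m+\gamma$, then $b_\gamma(v)\equiv\mu\cdot[H_v]\pmod 2$.*

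*Proof.* The cylinders in $\overline N_\gamma$ with ends $e_v,h_{-v}$ form a 1-manifold. No orbit is null-homologous, so its limiting buildings consist of cylinders with ends in the classes $\pm v$. By (2), Lemma 1 and (T3), its ends correspond to buildings of two kinds:

1. a cylinder in $\mathbb R\times Y$ with positive ends $e_v,h_{-v}$;
2. a cylinder from $e_v$ to $h_v$, together with $\mathbb R\times h_{-v}$, followed by a bridge.

Let $\sigma$ be the mod 2 sum of the cylinders of the first kind, projected to $Y$. The two ends of an arc in the moduli space have the same relative homology class. So the classes of all the ends add up to zero mod 2. By (P2), this says
$$\sigma+b_\gamma(v)[T]=0\quad\text{in }H_2(N_\gamma,\,e_v\cup h_{-v};\mathbb F).$$
In particular $\sigma$ is a cycle, so the first kind occurs an even number of times. The map $H_2(Y;\mathbb F)\to H_2(N_\gamma;\mathbb F)=\mathbb F\cdot[T]$ is intersection with $\mu$. Hence
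$$b_\gamma(v)\equiv\mu\cdot\sigma.$$

Now consider the degree-one generator $z=e_vh_{-v}$. A current counted in its differential consists of one curve of index one and some trivial cylinders [H2, Proposition 3.7]. Its negative orbit set has degree $0$, and so contains no elliptic orbit. Thus the index-one curve has the end $e_v$.

By (2), that curve is one of the index-one cylinders listed above. Each kind occurs an even number of times, so $z$ is a cycle, and
$$\partial_\mu z=(\mu\cdot[T])\,H_v+(\mu\cdot\sigma)\,\varnothing=H_v+b_\gamma(v)\,\varnothing .$$
Intersect with $\mu$ and apply Lemma 5. ∎

## 6. Gluing and counting

Fix $\gamma$ and let $\mathcal C\in\mathcal M$. Take as many copies of each link as its multiplicity. A **closure** of $\mathcal C$ is a way of pairing off all the ends by copies of bridges, up to isomorphism.

In a closure, bridges and links alternate. They form **strings**, which join two ends of the core, and closed **necklaces**. Call a necklace *primitive* if it has no nontrivial rotational symmetry, and call a closure primitive if all its necklaces are. The same necklace may occur several times.

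A necklace never has a reflection symmetry. A reflection would either exchange a bridge with a link or give a nontrivial automorphism of an embedded cylinder.

**Lemma 7.** *For large $n$, gluing is a bijection from the primitive closures of currents in $\mathcal M$ to the configurations in $X_{\gamma,n}$. A necklace occurring $k$ times becomes a torus of multiplicity $k$. Closed components of the core are unchanged.*

*Proof.* There are finitely many buildings as in Lemma 4, and (T3) applies to all of them by Lemma 3. So for large $n$, each component of a configuration is glued from a connected such building. That building has no nontrivial automorphism, since the component is simple.

The building is therefore neither a multiple cover of a closed torus nor a symmetric necklace. Nor does it contain a $k$-fold covered cylinder with $k>1$. Indeed, the ends of the core are simply covered, so the building would be a closed chain of $k$-fold covered cylinders, and rotating them simultaneously would be an automorphism. Thus every configuration comes from a primitive closure.

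Conversely, glue a primitive closure. A component containing a punctured piece of the core has just one sheet near that piece. So it is simple and differs from all other components.

A primitive necklace gives a torus with $c_1=0$ and no nontrivial automorphism. This torus is simple. It cannot cover a sphere, since that sphere would have index $-2$, and a multiple cover of a torus has deck transformations. Different necklaces give different tori.

We obtain distinct simple curves $C_i$ with multiplicities $k_i$ and total index $2d$. By adjunction,
$$2d=\sum k_i(\operatorname{ind}_i+2\delta_i)+\sum k_i(k_i-1)C_i^2+\sum_{i\ne j}k_ik_j\,C_i\cdot C_j .$$
Only index-zero tori have $k_i>1$, and for them $C_i^2=2\delta_i\ge0$. So the $C_i$ are embedded and disjoint, and form a configuration. For large $n$, distinct closures give distinct configurations because their limits differ. ∎

**Lemma 8.** *For large $n$, a torus $C$ obtained from a necklace in Lemma 7 has $\sum_kw(C,k)t^k\equiv1+t\pmod2$.*

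*Proof.* By (1), it suffices to show that the product of the four signs is $-1$.

Up to an error tending to zero, the normal operator of $C$ is spliced from the normal operators $D_j$ of the cylinders in the necklace. Each $D_j$ is invertible. So is its twist by the Möbius bundle, by Lemma 3 for the double cover.

The normal bundles have trivialisations that match along the necks. The nondegenerate asymptotic operators with $CZ=0$ form a connected set. They are all hyperbolic, so they stay nondegenerate when twisted. We can therefore deform all the $D_j$, keeping matching asymptotic operators of this kind, to the model $\zeta\mapsto\bar\partial\zeta+\bar\zeta$.

The four real line bundles on $C$ form two pairs, and the bundles in a pair are isomorphic over each cylinder. By (T3), the two members of a pair have the same mod 2 spectral flow during the deformation. So the product of the four signs equals that of the model on a flat torus.

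For $a>0$, a solution of $\bar\partial\zeta+a\bar\zeta=0$ satisfies $\partial\bar\partial\zeta=a^2\zeta$. Since $\partial\bar\partial$ is a nonpositive operator, $\zeta=0$, whatever the twist.

Now let $a\to0$. The three nontrivial twists tend to invertible complex-linear operators, so have sign $+$. For the trivial twist, the kernel and cokernel at $a=0$ are the constants, on which conjugation has determinant $-1$. So its sign is $-$. ∎

**Proposition 9.** *For $\mu=m+\gamma$,*
$$Gr_{X(\mu)}(A)\equiv n_\varnothing+\sum_{\pm v}n_v\,b_\gamma(v)\pmod2.$$

*Proof.* By Lemmas 7 and 8, a current $\mathcal C\in\mathcal M$ contributes $w(\mathcal C)$ times the number of its primitive closures with no repeated necklace. This number is $1$ if $\Theta(\mathcal C)=\varnothing$. It is $b:=b_\gamma(v)$ if $\Theta(\mathcal C)=H_v$. We must show that it is even if $\Theta(\mathcal C)=H_v^{\,k}$ with $k\ge2$.

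Give each link of $\mathcal C$ a variable $t_i$. Let $\alpha$ be the sum of the variables of the links with ends $h_v,h_{-v}$. Let $\alpha_\pm$ be the sum for the links with both ends at $h_{\pm v}$.

Walk along a string or necklace, recording the sign of the orbit $h_{\pm v}$ each time you enter a bridge. One step crosses a bridge and then a link. A link with both ends at the same orbit can be entered through either end. So the transfer matrix is
$$M=b\begin{pmatrix}\alpha&2\alpha_-\\2\alpha_+&\alpha\end{pmatrix}\equiv b\alpha\cdot\mathrm{Id}\pmod2 .$$

*Necklaces.* Let $Z=\prod(1-t^\ell)$, where $\ell$ runs over the primitive necklaces and $t^\ell$ is the product of the variables along $\ell$. Each primitive necklace gives two primitive closed walks, one in each direction. The Euler product for closed walks [BL] gives
$$Z^2=\det(1-M)\equiv(1-b\alpha)^2 .$$
Squaring is injective on power series over $\mathbb F$. So the generating series for sets of distinct primitive necklaces is
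$$\prod(1+t^\ell)\equiv Z\equiv1-b\alpha .$$

*Strings.* A string is a walk followed by one last bridge. So strings are counted by the entries of $b(1-M)^{-1}$. Mod 2, their series is $b/(1-b\alpha)$ between core ends of opposite signs, and $0$ between core ends of the same sign.

We therefore get zero unless the core has the same number $j$ of ends of each sign. In that case there are $j!$ ways to match them, and the full series is
$$j!\;b^j\,(1-b\alpha)^{1-j}\equiv\begin{cases}1+b\alpha,&j=0,\\ b,&j=1,\\0,&j\ge2.\end{cases}$$
The required number is the coefficient of the monomial recording the multiplicities of the links of $\mathcal C$. Every surviving term uses at most one bridge, whereas a closure of $\mathcal C$ uses $k\ge2$. So the number is even. ∎

**Proof of (b).** Section 4 showed that (5) is a finite cycle of degree $0$. By Lemmas 5 and 6 and Proposition 9,
$$\mu\cdot Gr_L(A)=n_\varnothing\,(\mu\cdot[T])+\sum_{\pm v}n_v\,(\mu\cdot[H_v])=n_\varnothing+\sum_{\pm v}n_v\,b_\gamma(v)=Gr_{X(\mu)}(A).$$
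The classes $m$, $m+x$ and $m+y$ form a basis of $H_1(Y)$. So $Gr_L(A)$ is determined by the Gromov invariants of three closed manifolds, and does not depend on $J$, the points, or the perturbation. ∎
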